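\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\title{On First-Player Wins in\\ Cyclically-Invariant Avoidance Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:}}{\hfill\rule{2mm}{2mm}\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
For every prime $n>3185$ we construct a cyclically invariant avoidance game
on $n$ points that the first player wins. Johnson, Leader and Walters (2017)
determined the composite board sizes that carry a transitive first-player
win, and asked what happens for primes. Our games answer their question for
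all but finitely many primes. It follows that for $n\ge 3185$ a transitive
first-player win on $n$ points exists if and only if $n$ is not a power of
two.

We also show that on prime boards the first player can win within
$O(n^{0.777})$ moves. Games based on an intersecting family, as ours are,
need at least $\sqrt n$ moves.
\end{abstract}

\section{Introduction}

In a positional game two players take turns claiming points of a board, and
certain subsets of the board are called lines. If the first player to own a
line wins, then strategy stealing shows that the second player has no winning
strategy \cite{HJ}. In an \emph{avoidance game} the first player to own a line
loses. One might expect that moving first is now a burden, at least when all
points of the board look alike.

Johnson, Leader and Walters \cite{JLW} showed that this is false. They
constructed transitive avoidance games that the first player wins, for every
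board size that is neither a prime nor a power of two. They also proved that
no such game exists when the size is a power of two. For primes they decided
only a few small cases, and they left the following question open.

\medskip
\noindent\textbf{\underline{Problem (Johnson, Leader and Walters, 2017)}:}
\textit{For which primes $n$ is there a transitive avoidance game on $n$
points that the first player wins?}

\medskip
Their construction for odd composite $n$ divides the board into equal buckets
that the symmetry group permutes. A transitive group of prime degree preserves
no such division. To our knowledge, it was not known whether infinitely many
primes carry a first-player win.

In Section 3 we show that every prime greater than $3185$ does. Our games are
cyclically invariant. A variant of the construction lets the first player win
after claiming only $O(n^{0.777})$ points.

The idea of clashing shifts comes from Chakraborty's cyclically invariant Boolean function of
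low sensitivity \cite{Cha}. That function asks whether some shift of one fixed
pattern occurs in the input. The pattern is designed to clash with its own
shifts. Like ours, it is built on two scales, so that $O(k)$ specified bits exclude
about $k^2$ shifts. We need a pattern that clashes with \emph{all} of its
shifts and that a player can claim against an opponent. On one scale, a cyclic
Steiner triple system gives such a pattern, but claiming it takes $(n+1)/2$
moves, which is one too many. On two scales, $16$ points handle $49$ shifts,
where one scale would use $25$. This saving does not require $n$ to have a
factor, because the remaining shifts can be handled on one scale.

In Section 4 we deduce which large groups admit an invariant first-player win
when they act on themselves. We also record a lower bound of $\sqrt n$ on the
length of games of our type.

\section{Preliminaries}

\subsection{Definitions}

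We write $[a,b]$ for the set of integers from $a$ to $b$, and $\pm S$ for
$S\cup(-S)$. For a family $\F$ of subsets of an abelian group we write
$\F+u=\{A+u: A\in\F\}$.

\begin{definition}\rm
An \emph{avoidance game} consists of a finite set $X$, the board, and a family
of nonempty subsets of $X$, the lines. Players I and II alternately claim
unclaimed points, Player I first. The first player to own every point of some
line loses. If the board is exhausted before that, the game is drawn. The game
is a \emph{Player I win} if Player I can force Player II to lose.
\end{definition}

\begin{definition}\rm
A game is \emph{invariant} under a group of permutations of $X$ if the group
maps lines to lines. It is \emph{transitive} if it is invariant under a
transitive group. It is \emph{cyclically invariant} if $X=\Z_n$ and it is
invariant under translations.
\end{definition}

\begin{definition}\rm
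Let $\F$ be a family of nonempty subsets of a finite set $Y$. Maker and
Breaker alternately claim unclaimed points of $Y$, and Breaker may pass. The
\emph{cost} $c_1(\F)$ is the least $k$ such that Maker, moving first, can be
sure to own a member of $\F$ after at most $k$ of his moves. The cost
$c_2(\F)$ is defined in the same way with Breaker moving first. A cost is
infinite if there is no such $k$.
\end{definition}

When $Y$ is part of a larger board, a move of Breaker outside $Y$ counts as a
pass. We write $\F\vee\F'=\{A\cup A':A\in\F,\ A'\in\F'\}$.

\begin{lemma}\label{sum}
Let $\F$ and $\F'$ be families on disjoint sets $Y$ and $Y'$. Then
\[
\text{(a)}\quad c_2(\F\cup\F')\le\max\{c_1(\F),c_1(\F')\},\qquad
\text{(b)}\quad c_1(\F\vee\F')\le c_1(\F)+c_2(\F').
\]
\end{lemma}

\begin{proof}
(a) After Breaker's first move one of $Y,Y'$ is untouched. Maker plays there
as the first player.

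(b) Maker opens with the first move of his strategy for $\F$. It is now
Breaker's turn in both subgames. If Breaker moves in a subgame that Maker has
not yet finished, Maker replies there. Otherwise Maker picks an unfinished
subgame, records a pass for Breaker, and replies to that pass. Each of Maker's
moves is thus a move of one of his two strategies in an unfinished subgame.
\end{proof}

\begin{definition}\rm
A family $\F$ of subsets of $X$ is \emph{intersecting} if $A\cap A'\ne\emptyset$
for all $A,A'\in\F$. For such a family, $\mathrm{Av}(\F,k)$ is the avoidance
game whose lines are the $k$-element subsets of $X$ that contain no member of
$\F$.
\end{definition}

This game is invariant under every group that preserves $\F$. The next
observation is the one behind the odd composite case of \cite{JLW}.

\begin{proposition}\label{win}
Let $\F$ be an intersecting family on $n$ points, and let
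$c_1(\F)\le k\le n/2$. Then Player I can force Player II to lose
$\mathrm{Av}(\F,k)$ on Player II's $k$th move.
\end{proposition}

\begin{proof}
Player I follows Maker's strategy until he owns a member of $\F$, and then
plays arbitrarily. Nobody owns a line before making $k$ moves. The first $k$
points of Player I contain a member of $\F$, so they do not form a line. Since
$2k\le n$, Player II must make a $k$th move. His $k$ points are disjoint from
a member of $\F$, so they contain no member of $\F$. They therefore form a
line.
\end{proof}

In the next two definitions $Z$ is either $\Z$ or $\Z_n$.

\begin{definition}\rm
A \emph{pattern} is a pair $P=(\Omega,\F)$. Here $\Omega$ is a finite subset
of $Z$, called the \emph{range}, and $\F$ is a nonempty family of subsets of
$\Omega$, each containing $0$. We require that
\begin{equation}\label{clash}
A\cap(A'+t)\ne\emptyset\qquad\text{for all }A,A'\in\F\text{ and all }t\in\Omega .
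\end{equation}
The cost of $P$ is $c(P)=c_1(\F)$. A pattern $(\Omega',\G)$ \emph{refines} $P$
if every member of $\G$ contains a member of $\F$.
\end{definition}

The simplest pattern is $P_1=(\{0\},\{\{0\}\})$. It has cost $1$, and every
pattern refines it. Refinement is reflexive and transitive.

\begin{definition}\rm
A \emph{block} is a finite set $B\subseteq Z$ of odd size at least $3$ whose
differences $b'-b$, for $b\ne b'$ in $B$, are all distinct. The set of these
differences is denoted $\Delta B$. A \emph{triple} is a block of size $3$.
\end{definition}

\subsection{Previous Results}

\begin{theorem}[Johnson, Leader and Walters \cite{JLW}]\label{jlw}
If $n$ is neither a prime nor a power of two, then some transitive avoidance
game on $n$ points is a Player I win. If $n$ is a power of two, then none is.
\end{theorem}

Among the odd primes, the same paper rules out $3$, $5$ and $7$ and gives
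examples for $11$ and $13$. We will not use these cases.

We need one result from design theory. A \emph{Langford pairing} of defect $d$
and length $l$ is a partition of $[1,2l]$ into pairs $\{x_i,y_i\}$ with
$y_i-x_i=i$, one for each $i\in[d,d+l-1]$. A \emph{hooked} Langford pairing is
such a partition of $[1,2l-1]\cup\{2l+1\}$.

\begin{theorem}[Simpson \cite{Sim}; see also \cite{BBG}]\label{simpson}
Let $d\ge1$ and $l\ge 2d-1$. A Langford pairing of defect $d$ and length $l$
exists if $d$ is odd and $l\equiv0,1\pmod 4$, or if $d$ is even and
$l\equiv 0,3\pmod 4$. In all other cases a hooked one exists.
\end{theorem}

The passage from pairings to triples is the standard one used for cyclic
Steiner triple systems \cite{CR}.

\begin{lemma}\label{triples}
Let $d\ge1$ and $l\ge2d-1$.
\begin{itemize}
\item[(a)] If $n=2m+1$ and $d+3l-1\le m$, then there are $l$ triples in $\Z_n$
whose difference sets partition $\pm[d,d+l-1]\cup\pm[m-2l+1,m]$.
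\item[(b)] If $4$ divides $l$, then there are $l$ triples in $\Z$ whose
difference sets partition $\pm[d,d+3l-1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a pairing from Theorem \ref{simpson}. The set $\{0,i,s+y_i\}$ has
differences $\pm i$, $\pm(s+x_i)$ and $\pm(s+y_i)$. For (a) put $s=m-2l$. If
the pairing is hooked, then $\pm(m+1)$ occurs in place of $\pm m$, and these
are the same residues modulo $n$. In (b) the pairing is not hooked, and we put
$s=d+l-1$.
\end{proof}

\section{The new games}

This section proves the following two theorems.

\begin{theorem}\label{main}
Suppose that $n\equiv1\pmod 6$ and $n\ge343$, or that $n\equiv5\pmod 6$ and
$n\ge3185$. Then some cyclically invariant avoidance game on $n$ points is a
Player I win.
\end{theorem}

\begin{theorem}\label{fast}
For all sufficiently large $n$ coprime to $6$, there is a cyclically invariant
avoidance game on $n$ points that Player I wins within $O(n^\theta)$ moves,
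where $\theta=1/(2-\log_74)<0.777$.
\end{theorem}

We first describe an operation that enlarges the range of a pattern. With it
we build auxiliary patterns on intervals of $\Z$, and then extend these to all
of $\Z_n$. An auxiliary pattern of constant width gives Theorem \ref{main},
and one of width about $n^\theta$ gives Theorem \ref{fast}.

\bigskip
\noindent\textbf{Enlarging a pattern}

\smallskip
The operation places a copy of a pattern $P$ at each difference of a block.
Maker will need only half of these copies. The layout resembles the usual
product of difference families \cite{CR}.

\begin{claim}\label{extend}
Let $P=(\Omega,\F)$ be a pattern, and let $Q=(\Omega',\G)$ be a pattern that
refines it. Let $B$ be a block such that $\Omega'$ and the sets $u+\Omega$,
for $u\in\Delta B$, are pairwise disjoint. Then there is a pattern $R$ with
range $\Omega'\cup(\Delta B+\Omega)$ that refines $Q$ and satisfies
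\[
c(R)\le c(Q)+\binom{|B|}{2}\,c(P).
\]
\end{claim}

\begin{proof}[Proof of Claim]
The sets $(B-b)\setminus\{0\}$, for $b\in B$, partition $\Delta B$, and each
has even size. Split each of them into pairs. This gives $\binom{|B|}2$ pairs
in all. A member of $R$ is the union of one member of $\G$ and, for each pair
$\{u,v\}$, one member of $(\F+u)\cup(\F+v)$.

Clearly $R$ refines $Q$. By Lemma \ref{sum}(a), each family
$(\F+u)\cup(\F+v)$ has $c_2\le c(P)$. These families and $\G$ lie on disjoint
sets, so repeated use of Lemma \ref{sum}(b) gives the bound on $c(R)$.

It remains to check (\ref{clash}). Let $A$ and $A'$ be members of $R$. If
$t\in\Omega'$, then $A$ meets $A'+t$ because both $A$ and $A'$ contain members
of $\G$. Otherwise
\[
t=b'-b+\delta\qquad\text{with }b,b'\in B\text{ and }\delta\in\Omega .
\]
Say that a set \emph{holds} $u$ if it contains a member of $\F+u$. A member of
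$R$ holds $0$, since $Q$ refines $P$, and it holds an element of every pair.
Hence $A$ holds $x-b$ for more than half of the elements $x\in B$. Likewise
$A'$ holds $x-b'$ for more than half of them. Choose an $x$ with both
properties. Then there are $F,F'\in\F$ such that
\[
A\supseteq F+(x-b),\qquad
A'+t\supseteq F'+(x-b')+t=(F'+\delta)+(x-b).
\]
Since $P$ is a pattern, $F$ meets $F'+\delta$. So $A$ meets $A'+t$.
\end{proof}

We call this step \emph{adding $B$ with window $P$}. Adding a triple with
window $P_1$ puts six new points in the range and raises the cost by at most
three.

\bigskip
\noindent\textbf{The auxiliary patterns}

\smallskip
For certain odd numbers $w=2a+1$ we define a pattern $P_w$ in $\Z$ with range
$[-a,a]$. We already have $P_1$.

To obtain $P_{65}$, start from $P_1$ and add the following six blocks with
window $P_1$.
\[
\begin{array}{l|l}
\text{block}&\text{positive differences}\\ \hline
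\{0,1,15,26,32\}&1,\ 6,\ 11,\ 14,\ 15,\ 17,\ 25,\ 26,\ 31,\ 32\\
\{0,2,10,23,30\}&2,\ 7,\ 8,\ 10,\ 13,\ 20,\ 21,\ 23,\ 28,\ 30\\
\{0,3,22\}&3,\ 19,\ 22\\
\{0,4,16\}&4,\ 12,\ 16\\
\{0,5,29\}&5,\ 24,\ 29\\
\{0,9,27\}&9,\ 18,\ 27
\end{array}
\]
Each of $1,\dots,32$ appears exactly once in the right-hand column. So the
range is $[-32,32]$, and the cost is at most $33$.

To obtain $P_{7w}$ from $P_w$, start from $P_w$ and add the triple
$\{0,w,3w\}$ with window $P_w$. The differences are $\pm w,\pm2w,\pm3w$, and
the seven intervals $jw+[-a,a]$ with $|j|\le3$ tile $[-3w-a,3w+a]$. So Claim
\ref{extend} applies, and $c(P_{7w})\le4\,c(P_w)$. For all $j\ge0$ we
therefore have
\begin{equation}\label{costs}
c(P_{7^j})\le4^j,\qquad c(P_{65\cdot7^j})\le33\cdot4^j .
\end{equation}
The widths in the first sequence are congruent to $1$ modulo $6$, and those in
the second are congruent to $5$.

If $w\le n$, then reduction modulo $n$ is injective on $[-a,a]$. We may then
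regard $P_w$ as a pattern in $\Z_n$ with the same cost.

\bigskip
\noindent\textbf{The new game}

\smallskip
Suppose that $R=(\Z_n,\F)$ is a pattern whose range is all of $\Z_n$. Let
$\F^{cyc}$ be the family of all translates of members of $\F$. Our game is
$\mathrm{Av}(\F^{cyc},k)$ with $k=c(R)$.

\begin{claim}\label{game}
If $c(R)\le n/2$, then this game is cyclically invariant, and Player I wins it
within $c(R)$ moves.
\end{claim}

\begin{proof}[Proof of Claim]
The family $\F^{cyc}$ is invariant under translations. It is intersecting,
because $(A+s)\cap(A'+s')$ is a translate of $A\cap(A'+s'-s)$, which is
nonempty by (\ref{clash}). It contains $\F$, so $c_1(\F^{cyc})\le c(R)$. Now
apply Proposition \ref{win}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w=49$ if $n\equiv1\pmod6$, and let $w=455=65\cdot7$ if $n\equiv5\pmod6$.
In both cases $n\equiv w\pmod6$ and $n\ge7w$. Write $n=2m+1$ and $w=2a+1$. By
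(\ref{costs}),
\[
c(P_{49})\le16<24,\qquad c(P_{455})\le132<227 ,
\]
so in both cases $c(P_w)<a$.

Put $d=a+1$ and $l=(n-w)/6=(m-a)/3$. Then $l\ge w=2d-1$ and $d+3l-1=m$. By
Lemma \ref{triples}(a), there are $l$ triples in $\Z_n$ whose difference sets
partition $\pm[a+1,m]$. Start from $P_w$ and add these triples with window
$P_1$. The resulting pattern $R$ has range $\Z_n$, and
\[
c(R)\le c(P_w)+3l<a+(m-a)=m .
\]
Claim \ref{game} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Let $w=2a+1$ be the largest number not exceeding $n^\theta$ in whichever of
the sequences $7^j$ and $65\cdot7^j$ is congruent to $n$ modulo $6$. For large
$n$ we have $w>n^\theta/7$ and $n\ge800w$. Write $n=2m+1$, and put
$u=(m-a)/3=(n-w)/6$.

We will cover most of $\Z_n$ by windows $P_w$, and only $O(w)$ points by
windows $P_1$. Choose integers $l',q,J,l,L$ as follows.
\begin{itemize}
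\item Let $l'$ be a multiple of $4$ such that $11w\le l'<15w$ and $w$ divides
$u+2l'$. It exists because $w$ is odd. Put $q=(u+2l')/w$.
\item Let $J\equiv q\pmod4$ be such that $l=Jw-3l'$ satisfies $w\le l<5w$. Put
$L=q-J$.
\end{itemize}
Then $0<J<50$. Also $u>133w$, so $q>155$. Thus $L$ is a multiple of $4$ with
$L\ge2J+1$.

Divide $[a+1,m]$ into four consecutive intervals:
\[
\begin{array}{ll}
I_1=[a+1,\ a+l],& I_2=[a+l+1,\ a+Jw],\\[2pt]
I_3=[a+Jw+1,\ a+(J+3L)w],\qquad& I_4=[a+(J+3L)w+1,\ m].
\end{array}
\]
The first three have sizes $l$, $3l'$ and $3Lw$. The size of $I_4$ is
\[
3u-(J+3L)w=3u-3qw+2Jw=2Jw-6l'=2l .
\]
Start from $P_w$ and add three groups of triples. Every intermediate pattern
refines both $P_w$ and $P_1$, so either may be used as the window.
\begin{enumerate}
\item We have $l\ge w=2(a+1)-1$. By Lemma \ref{triples}(a) with $d=a+1$, there
are $l$ triples whose difference sets partition $\pm I_1\cup\pm I_4$. Add them
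with window $P_1$.
\item We have $l'\ge11w>w+2l=2(a+l+1)-1$. By Lemma \ref{triples}(b) with
$d=a+l+1$, there are $l'$ triples whose difference sets partition $\pm I_2$.
Add them with window $P_1$.
\item We have $L\ge2(J+1)-1$. By Lemma \ref{triples}(b) with $d=J+1$, there
are $L$ triples whose difference sets partition $\pm[J+1,J+3L]$. Multiply them
by $w$ and add them with window $P_w$. The intervals $jw+[-a,a]$, for
$j\in\pm[J+1,J+3L]$, tile $\pm I_3$.
\end{enumerate}
All the new parts of the range are disjoint subsets of $[-m,m]$, so Claim
\ref{extend} applies at each step. The resulting pattern $R$ has range $\Z_n$,
and
\[
c(R)\le(1+3L)\,c(P_w)+3l+3l'\le\frac nw\,c(P_w)+60w .
\]
Put $\gamma=\log_74$. By (\ref{costs}) we have $c(P_w)=O(w^\gamma)$. Since
$1+\theta(\gamma-1)=\theta$, it follows that
\[
c(R)=O(nw^{\gamma-1}+w)=O(n^\theta).
\]
This is less than $n/2$ for large $n$, and Claim \ref{game} completes the
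proof.
\end{proof}

Every prime greater than $3$ is congruent to $1$ or $5$ modulo $6$. So Theorem
\ref{main} answers the question of \cite{JLW} for all primes greater than
$3185$. The next section combines it with the composite case.

\section{A large group admits a first-player win if and only if its order is odd}

\begin{theorem}\label{groups}
Let $G$ be a group of order $n\ge3185$, acting on itself by left
multiplication. Some $G$-invariant avoidance game on the board $G$ is a Player
I win if and only if $n$ is odd.
\end{theorem}

Besides Theorem \ref{main} we need two lemmas. Both arguments are from
\cite{JLW}, and we include them in the form we use.

\begin{lemma}\label{even}
If $n$ is even, then no $G$-invariant game on $G$ is a Player I win.
\end{lemma}

\begin{proof}
Let $\tau\in G$ have order $2$. Player II answers each move $x$ with $\tau x$,
which is always unclaimed. After each of his moves, his set is the image under
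$\tau$ of the set of Player I. If it contains a line, then Player I already
owned a line.
\end{proof}

\begin{lemma}\label{composite}
If $n$ is odd and composite, then some $G$-invariant game on $G$ is a Player I
win.
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of prime order $p$, and let $q=n/p$. Let $\F$ consist of
the sets that contain more than half of each of more than half of the left
cosets of $H$. This family is $G$-invariant and intersecting.

Moving first in one coset, Maker gets more than half of it in $(p+1)/2$ moves.
Single out one coset and split the others into pairs. Lemma \ref{sum} then
gives $c_1(\F)\le(p+1)(q+1)/4$. This is at most $(n-1)/2$, because
$(p-1)(q-1)\ge4$. Now apply Proposition \ref{win}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Lemmas \ref{even} and \ref{composite} cover all composite $n$. If $n$ is
prime, then $G\cong\Z_n$ and Theorem \ref{main} applies.
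\end{proof}

Together with Theorem \ref{jlw}, this classifies all large board sizes.

\begin{corollary}
Let $n\ge3185$. A cyclically invariant Player I win on $n$ points exists if
and only if $n$ is odd. A transitive Player I win on $n$ points exists if and
only if $n$ is not a power of two.
\end{corollary}

Finally, the number of moves in Theorem \ref{fast} must be polynomial in $n$
for any game obtained from Proposition \ref{win}. The reason is a standard
count of shifts, used in \cite{Cha} and in \cite{EKN}.

\begin{proposition}
If an intersecting family $\F$ on $n$ points is invariant under a transitive
group $G$, then $c_1(\F)\ge\sqrt n$.
\end{proposition}

\begin{proof}
Let $A\in\F$. For a uniformly random $g\in G$, the expected size of
$A\cap gA$ is $|A|^2/n$. This intersection is never empty, so $|A|\ge\sqrt n$.
Maker needs at least $|A|$ moves to own $A$.
\end{proof}

\section{Open Problems}

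Our results leave finitely many board sizes undecided. They are the primes
$p\equiv1\pmod6$ with $19\le p<343$, and the primes $p\equiv5\pmod6$ with
$17\le p<3185$. We have not tried to optimize these bounds, but our two-scale
patterns occupy at least $49$ points, so the smallest of these primes need
another idea.

For games obtained from intersecting families, the fastest win on a prime
board takes between $n^{1/2}$ and $O(n^{0.777})$ moves. We do not know the
correct exponent. We also do not know whether other games can be much faster.

\medskip
\noindent\textbf{Problem:} Is there a constant $c>0$ such that, in every
transitive avoidance game on a prime number $n$ of points, Player II can avoid
losing for $\Omega(n^c)$ moves?

\begin{thebibliography}{9}

\bibitem{BBG} J.-C. Bermond, A. E. Brouwer and A. Germa.
Syst\`emes de triplets et diff\'erences associ\'ees. In
\emph{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat.
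CNRS 260, 1978, 35--38.

\bibitem{Cha} S. Chakraborty. On the sensitivity of cyclically-invariant
Boolean functions. \emph{Discrete Math. Theor. Comput. Sci.} 13(4) (2011),
51--60. arXiv:cs/0501026.

\bibitem{CR} C. J. Colbourn and A. Rosa. \emph{Triple Systems}. Oxford
University Press, 1999.

\bibitem{EKN} D. Ellis, G. Kalai and B. Narayanan. On symmetric intersecting
families. \emph{European J. Combin.} 86 (2020), 103094.

\bibitem{HJ} A. W. Hales and R. I. Jewett. Regularity and positional games.
\emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

\bibitem{JLW} J. R. Johnson, I. Leader and M. Walters. Transitive avoidance
games. \emph{Electron. J. Combin.} 24(1) (2017), P1.61.

\bibitem{Sim} J. E. Simpson. Langford sequences: perfect and hooked.
\emph{Discrete Math.} 44 (1983), 97--104.

\end{thebibliography}

\end{document}
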